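\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\AAA}{\mathsf{A}}
\newcommand{\SSS}{\mathsf{S}}
\newcommand{\ulG}{\underline{G}}
\newcommand{\la}{\lambda}

\begin{document}
\title[Width three]{Word Width Three for Finite Quasisimple Groups: a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Waring's problem for a group asks how many values of a given word are needed to express each of its elements. Larsen, Shalev and Tiep proved that $w_1(G)w_2(G)w_3(G)=G$ for any non-trivial words $w_1,w_2,w_3$ and all sufficiently large finite quasisimple groups $G$.

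We give a short proof which assumes no earlier result on word maps. For groups of Lie type it combines the Frobenius formula with a crude count of conjugacy classes of word values, obtained from leading terms of traces. For covers of alternating groups it is an explicit factorization into three involutions.
\end{abstract}

\maketitle

\section{Introduction}

By Hilbert's solution of Waring's problem, a bounded number of $k$th powers suffices to represent any positive integer as a sum. In the analogous problem for a group $G$, sums become products, and the $k$th powers are replaced by the set $w(G)$ of values of a {\em word} $w\ne 1$ in a free group $F_d$.

Shalev \cite{Sh} proved that $w(G)^3=G$ for all large finite simple groups $G$, and the exponent was lowered to $2$ in \cite{LS1}, \cite{LS2} and \cite{LST1}. Larsen, Shalev and Tiep \cite{LST2} then turned to {\em quasisimple} groups, the perfect central extensions of simple groups. They found that two factors no longer suffice, but that {\em for any non-trivial words $w_1,w_2,w_3$, the product $w_1(G)w_2(G)w_3(G)$ covers every finite quasisimple group $G$ of large enough order}. This is Theorem \ref{main} below, and our purpose is to prove it simply. We do not treat the other results of \cite{LST2}.

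The known proofs rest on substantial earlier work. For groups of Lie type, the shorter of the two arguments in \cite{LST2} follows Nikolov and Pyber \cite{NP}. It applies a theorem of Gowers \cite{Go} to the lower bounds for $|w(G)|$ in \cite{La}, \cite{LS1} and \cite{NP}, which depend on Borel's dominance theorem \cite{Bo} and on uniform point counts for varieties. Covers of alternating groups are handled through the character estimates for symmetric groups in \cite{LS2}. The theorem also follows quickly from the later result of Guralnick and Tiep \cite{GT} that $w_1(G)w_2(G)\supseteq G\setminus Z(G)$ for large $G$, but this is a much deeper result, resting on Deligne--Lusztig theory.

We keep the plan of \cite{NP} and \cite{LST2}, and dispense with these ingredients by means of three observations.

First, word images are invariant under conjugation. Let $m(G)$ be the least degree of a non-trivial irreducible complex character of $G$. Gowers' theorem asks for three sets of density $m(G)^{-1/3}$, whereas {\em for invariant sets, density $m(G)^{-2/3}$ is enough} (Lemma \ref{three}). In rank $r$ over $\F_q$ we therefore need only about $q^{r/2}$ regular semisimple classes of word values, out of roughly $q^r$.

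Secondly, {\em that many classes can be found by linear algebra}. In bounded rank we substitute conjugates of one variable torus element into $w$ and compute leading terms of traces (Proposition \ref{bounded}). This treats all types at once, including the Suzuki and Ree groups. The rank one case then settles all classical groups of large rank (Proposition \ref{large}).

Thirdly, {\em in alternating groups, involutions suffice}. Every involution whose number of transpositions is divisible by a suitable constant is a word value, as are both its lifts to the double cover, and three such factors produce any even permutation (Section \ref{sec-alt}).

Apart from textbook material, the proof uses only the classification of finite simple groups with their Schur multipliers, and the Landazuri--Seitz bound for $m(G)$. Both are also used in \cite{LST2}. The sources of individual ideas are indicated where they occur.

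\section{The width three theorem}

In this section we deduce the main theorem from Theorems \ref{density} and \ref{alt}, which are proved afterwards.

\begin{thm}[Larsen, Shalev, Tiep]\label{main}
Given non-trivial words $w_1,w_2,w_3$, there is a constant $M$ such that $w_1(G)w_2(G)w_3(G)=G$ for every finite quasisimple group $G$ with $|G|>M$.
\end{thm}

By a {\em group of Lie type} we mean $G=\ulG^F$, where $\ulG$ is a simply connected simple algebraic group of rank $r$ over $K=\overline{\F}_p$ and $F$ is a Steinberg endomorphism. We let $q$ be the common absolute value of the eigenvalues of $F$ on the character lattice of an $F$-stable maximal torus. Thus $q$ is the usual field size, except that for Suzuki and Ree groups the field size is $q^2$. We quote two facts.

\begin{itemize}
\item[(A)] All but finitely many finite quasisimple groups are quotients of a group of Lie type or of the double cover $\tilde\AAA_n$ of an alternating group; see \cite[\S\S5.2, 6.1]{GLS}.
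\item[(B)] There is an absolute constant $c_0>0$ such that $m(G)\ge c_0q^r$ for all groups $G$ of Lie type \cite{LSe}.
\end{itemize}

The following lemma is a routine consequence of the Frobenius formula, and we claim no originality for it. See \cite{Sk} for a similar estimate for two sets.

\begin{lem}\label{three}
Let $A_1,A_2,A_3$ be conjugation-invariant subsets of a finite group $G\neq 1$, of densities $\delta_i=|A_i|/|G|$. If $\delta_1\delta_2\delta_3>m(G)^{-2}$, then $A_1A_2A_3=G$.
\end{lem}

\begin{proof}
Let $a_i(\chi)$ be the average of $\chi\in\Irr(G)$ over $A_i$. Parseval's identity for the indicator function of $A_i$ gives $\sum_\chi|a_i(\chi)|^2=1/\delta_i$. By the Frobenius formula, the number of factorizations of $g\in G$ in $A_1A_2A_3$ is
$$\frac{|A_1||A_2||A_3|}{|G|}\sum_{\chi\in\Irr(G)}\frac{a_1(\chi)a_2(\chi)a_3(\chi)\overline{\chi(g)}}{\chi(1)^2}.$$
The trivial character contributes $1$ to the sum. Since $|\chi(g)|\le\chi(1)$ and $|a_3(\chi)|\le\delta_3^{-1/2}$, the Cauchy--Schwarz inequality bounds the total contribution of the others by $m(G)^{-1}(\delta_1\delta_2\delta_3)^{-1/2}<1$.
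\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The conclusion passes to quotients, so by (A) we need only consider large groups $\tilde\AAA_n$ and large groups $G$ of Lie type. The former are covered by Theorem \ref{alt}. For the latter, Theorem \ref{density} and (B) give
$$\frac{|w_i(G)|}{|G|}>(c_0q^r)^{-2/3}\ge m(G)^{-2/3}\qquad(i=1,2,3),$$
and Lemma \ref{three} applies.
\end{proof}

\section{Word images in groups of Lie type}

Throughout this section $w\in F_d$ is a fixed non-trivial word. Our goal is the following estimate. It is weaker than those of \cite{La}, \cite{LS1} and \cite{NP}, and correspondingly easier to prove.

\begin{thm}\label{density}
As $|G|\to\infty$ through groups of Lie type,
$$q^{2r/3}\,|w(G)|/|G|\to\infty.$$
\end{thm}

We need two propositions. We freely use standard facts on groups of Lie type and highest weight modules, for which see \cite{Ca} and \cite{MT}. In particular, the centralizer in $\ulG$ of a regular semisimple element is a maximal torus, so its centralizer in $G$ has order at most $(q+1)^r$.

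Step 2) of the next proof is an algebraic form of the ping-pong argument of Tits \cite{Ti}, which was applied to words with constants in \cite{To} and \cite{AS}. For $\SL_2$, an elementary count of traces of word values appears in \cite{ST}.

\begin{prop}\label{bounded}
For each $r$ there is $c=c(w,r)>0$ such that, if $G$ has rank $r$ and $q$ is sufficiently large in terms of $w$ and $r$, then $w(G)$ contains at least $cq^{\lceil r/2\rceil}$ regular semisimple conjugacy classes of $G$.
\end{prop}

\begin{proof}
Fix opposite $F$-stable Borel subgroups $B,B^-$, meeting in a maximal torus $T$. Let $X$ be the weight lattice, $\Phi$ the root system, $W$ the Weyl group, and $2\rho$ the sum of the positive roots. Give $X\otimes\R$ a $W$-invariant Euclidean norm in which non-zero weights have length at least $1$. Then $q^{-1}F$ acts on it as an isometry.

The {\em height} is the linear function on $X\otimes\R$ equal to $1$ on each simple root. We view the group algebra $K[X]$, with basis $\{e^\mu\}$, as the algebra of regular functions on $T$. An element has {\em leading weight} $\mu$ if $e^\mu$ occurs in it and all other weights occurring have smaller height. Elements with distinct leading weights are linearly independent.

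For dominant $\mu$, let $\chi_\mu\colon\ulG\to K$ be the trace function of the irreducible module of highest weight $\mu$, and let $-\mu^*$ be the lowest weight of that module. The involution $*$ is additive, permutes the fundamental weights, and preserves height.

\smallskip
1) Conjugating $w$ does not change $w(G)$. So we may assume that $w=y_1\cdots y_\ell$ is cyclically reduced, with $a$ letters of the form $x_i$ and $b$ of the form $x_i^{-1}$. Choose $g_1,\ldots,g_d\in G$ so that the $2d$ Borel subgroups
$$B_{x_i}=g_iBg_i^{-1},\qquad B_{x_i^{-1}}=g_iB^-g_i^{-1}$$
are pairwise opposite. This is possible if $q>4d|W|$. Indeed, $G$ is transitive on the $F$-stable Borel subgroups, and by the Bruhat decomposition $q^{|\Phi|/2}$ of them are opposite to a given one, while at most $|W|q^{|\Phi|/2-1}$ are not. Hence, given $g_1,\ldots,g_{i-1}$, a random $g_i$ fails with probability at most $4d|W|/q$. Define $\varphi\colon T\to\ulG$ by
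$$\varphi(t)=w(g_1tg_1^{-1},\ldots,g_dtg_d^{-1}).$$
Note that $\varphi(T^F)\subseteq w(G)$.

\smallskip
2) We claim that {\em $\chi_\mu\circ\varphi\in K[X]$ has leading weight $a\mu+b\mu^*$, and all its weights have length at most $\ell|\mu|$}.

Let $V$ be the module affording $\chi_\mu$. Each Borel subgroup $B'$ stabilizes a unique line $L(B')$ and a unique hyperplane $H(B')$ of $V$, and $V=L(B')\oplus H(B'')$ whenever $B'$ and $B''$ are opposite. For a letter $y$, let $P_y$ be the projection onto $L(B_y)$ along $H(B_{y^{-1}})$.

The element $g_it^{\pm1}g_i^{-1}$ acts on $V$ as the sum, over the weights $\nu$ of $V$, of $\nu(t)^{\pm1}$ times the $g_i$-conjugate of the projection onto the $\nu$-weight space. Here $|\nu|\le|\mu|$, which gives the bound on lengths. The unique term of greatest height is $\mu(t)P_{x_i}$ for the positive sign, and $\mu^*(t)P_{x_i^{-1}}$ for the negative sign. It remains to see that $\tr(P_{y_1}\cdots P_{y_\ell})\ne0$. Write $P_y(v)=\psi_y(v)v_y$, where $v_y$ spans $L(B_y)$ and $\psi_y$ is a linear form with kernel $H(B_{y^{-1}})$. Then
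$$\tr(P_{y_1}\cdots P_{y_\ell})=\prod_{k\in\Z/\ell\Z}\psi_{y_k}(v_{y_{k+1}}).$$
As $y_{k+1}\ne y_k^{-1}$, the groups $B_{y_{k+1}}$ and $B_{y_k^{-1}}$ are opposite, so no factor vanishes.

\smallskip
3) Let $\la=\la^*$ be dominant. The element $\chi_\la|_T\prod_{\alpha\in\Phi}(1-e^\alpha)$ of $K[X]$ is $W$-invariant. It contains $e^{\la+2\rho}$ with coefficient $\pm1$, and its other weights lie below $\la+2\rho$ in the dominance order. It is therefore the restriction to $T$ of a class function
$$f_\la=\pm\chi_{\la+2\rho}+\sum_{\mu<\la+2\rho}c_\mu\chi_\mu\qquad(c_\mu\in K).$$
The value $f_\la(g)$ depends only on the semisimple part of $g$, and is zero unless that part is regular. Hence $f_\la$ is supported on regular semisimple elements. Dominant weights $\mu<\la+2\rho$ satisfy $|\mu|\le|\la+2\rho|$. So by 2), $f_\la\circ\varphi$ has leading weight $\ell(\la+2\rho)$, and all its weights have length at most $\ell|\la+2\rho|$.

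\smallskip
4) A weight is trivial on $T^F$ exactly when it lies in $(F-1)X$ (see \cite[\S3.2]{Ca}), and non-zero elements of $(F-1)X$ have length at least $q-1$. Thus the weights of length less than $(q-1)/2$ restrict to distinct, hence linearly independent, characters of $T^F$. Let $\Lambda$ be the set of dominant $\la=\la^*$ with $\ell|\la+2\rho|<(q-1)/2$. By 3), the functions $f_\la\circ\varphi$, $\la\in\Lambda$, are linearly independent on $T^F$.

On the other hand, these functions lie in the span of the indicator functions of the sets $\{t\in T^F:\varphi(t)\in C\}$, where $C$ runs over the regular semisimple classes contained in $w(G)$. So there are at least $|\Lambda|$ such classes. Finally, $*$ has at least $\lceil r/2\rceil$ orbits on the fundamental weights, whence $|\Lambda|\ge cq^{\lceil r/2\rceil}$ for large $q$.
\end{proof}

For large rank we use subgroups defined over extension fields, following the method of \cite[\S2]{LS1} and \cite[\S1]{NP}. In the linear and unitary cases \cite{NP} works with $\SL_4$ and $\SU_4$. Thanks to Lemma \ref{three}, we can use $\SL_2$ in every case.

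\begin{prop}\label{large}
There is $c=c(w)>0$ such that, for $r$ sufficiently large in terms of $w$ and for all $q$,
$$|w(G)|/|G|\ge c\,r^{-2}q^{-r/2-19}.$$
\end{prop}

\begin{proof}
Passing from a spin group to $\Omega_n^\epsilon(q)$ at most doubles the density of the word image. So we may take $G$ to be $\SL_n(q)$, $\SU_n(q)$, $\Sp_n(q)$ or $\Omega_n^\epsilon(q)$, with $q$ odd if $n$ is odd in the last case. Let $V$ be the natural module, and note that $r\le n\le 3r$.

\smallskip
1) We define integers $j$ and $Q$, a set $E\subset\Z$, and an $\F_s$-space $U$ with a non-degenerate form invariant under $H=\SL_2(Q)$, where $s=q^j$.

\begin{itemize}
\item If $G$ is not orthogonal, let $j=\lfloor n/2\rfloor$, $Q=s$ and $E=\{\pm1\}$. Let $U=\F_s^2$ with its alternating form.
\item If $G$ is orthogonal, let $j=\lfloor(n-1)/4\rfloor$, $Q=s^2$ and $E=\{\pm1\pm s\}$. Let $U$ be the space of Hermitian $2\times2$ matrices over $\F_Q$, with the quadratic form $\det$ and the action $u\mapsto hu\,{}^t\bar h$.
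\end{itemize}

In both cases $Q\ge q^{r/2-2}$. If $h\in H$ has eigenvalues $\theta^{\pm1}$, then its eigenvalues on $U$ are the $\theta^e$, $e\in E$.

Regard $U$ as an $\F_q$-space, composing its form with the trace $\F_s\to\F_q$. Recall that $\Sp_{2j}(q)$ embeds naturally in $\SL_{2j}(q)$ and in $\SU_{2j}(q)$, and that a non-degenerate quadratic space of dimension greater than $4j$ has non-degenerate $4j$-dimensional subspaces of both types. We obtain an action of $H$ on $V=V_1\oplus V_0$, an orthogonal sum when $V$ carries a form. Here $V_1$ is $U$ (or $U\otimes_{\F_q}\F_{q^2}$ in the unitary case), and $V_0$ is a trivial module with $|V_0|\le q^4$. As $H$ is perfect, this gives a homomorphism $H\to G$. The eigenvalues of $h$ on $V_1$ make up the $j$ multisets
$$\Theta_i=\{\theta^{eq^i}:e\in E\},\qquad 0\le i<j.$$
These are closed under inversion and are permuted cyclically by the $q$th power map.

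\smallskip
2) Call $\theta\in K^\times$ {\em bad} if it is an eigenvalue of some $h\in H$ with a repeated eigenvalue on $V_1$. After applying a power of the $q$th power map, such a repetition takes the form
$$\theta^{e-e'q^i}=1,\qquad e,e'\in E,\quad 0\le i\le j/2,\quad (e,0)\ne(e',i).$$
The exponent is non-zero since $e$ is prime to $q$, and its absolute value is at most $4Q^{3/4}$. So there are at most $64jQ^{3/4}$ bad elements. This is $o(Q)$ as $r\to\infty$, because $Q\ge2^j$.

Distinct regular semisimple classes of $H$ have disjoint sets of eigenvalues. Hence Proposition \ref{bounded} in rank one gives $c_1=c_1(w)>0$ such that, for large $r$, at least $c_1Q$ elements $\theta$ are eigenvalues of elements $h_\theta\in w(H)$ and are not bad. Let $x_\theta\in w(G)$ be the image of $h_\theta$. Since $\theta^2$ equals $\theta\cdot\theta$ and also $\theta^{1+s}\theta^{1-s}$, it is in both cases a product of two eigenvalues of $x_\theta$. The class of $x_\theta$ thus determines $\theta$ up to $2n^2$ possibilities, and the $x_\theta$ lie in at least $c_1Q/2n^2$ classes of $G$.

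\smallskip
3) Write $I(V_i)$ for the isometry group of $V_i$, meaning $\GL(V_i)$ in the linear case. The eigenvalues of $x_\theta$ on $V_1$ are distinct. None is $\pm1$, since that would give $\theta^{eq^i}=\theta^{-eq^i}$. Hence $C_G(x_\theta)\le S\times I(V_0)$, where $S$ is a maximal torus of $I(V_1)$, and $|I(V_0)|\le q^{16}$.

We have $|S|=\prod_k(q^{d_k}\pm1)$, where $\sum_kd_k\le r+1$ is the rank of $I(V_1)$. The number of factors is at most the number of orbits on the eigenvalues of the map $\xi\mapsto\xi^q$ (or $\xi\mapsto\xi^{-q}$ in the unitary case). Every orbit meets $\Theta_0$, so there are at most four factors. Thus $|C_G(x_\theta)|\le16q^{r+17}$, and
$$\frac{|w(G)|}{|G|}\ge\frac{c_1Q}{2n^2}\cdot\frac1{16q^{r+17}}\ge\frac{c_1}{288}\,r^{-2}q^{-r/2-19}.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{density}]
For large $r$, Proposition \ref{large} shows that $q^{2r/3}|w(G)|/|G|$ is at least $cr^{-2}2^{r/6-19}$, which tends to infinity with $r$ independently of $q$. For bounded $r$ we have $q\to\infty$, and Proposition \ref{bounded} gives the lower bound $cq^{7r/6}(q+1)^{-r}$, which also tends to infinity.
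\end{proof}

\section{Covers of alternating groups}\label{sec-alt}

It remains to prove the following result.

\begin{thm}\label{alt}
If $w_1,w_2,w_3$ are non-trivial words and $n$ is large enough, then $w_1(\tilde\AAA_n)w_2(\tilde\AAA_n)w_3(\tilde\AAA_n)=\tilde\AAA_n$.
\end{thm}

Call a permutation {\em $N$-divisible} if it is a product of $kN$ disjoint transpositions for some $k\ge0$. We show in two lemmas that such permutations are word values and that three of them suffice. The ideas of using regular representations of finite $p$-groups, and of choosing an element whose two lifts are conjugate, come from \cite[\S3]{LST2}.

\begin{lem}\label{values}
For each word $w\ne1$ there is a power $N\ge2$ of $2$ such that, for all $n\ge4$, both lifts of every non-trivial $N$-divisible element of $\AAA_n$ lie in $w(\tilde\AAA_n)$.
\end{lem}

\begin{proof}
Free groups are residually finite $2$-groups \cite{Iw}, so there is a finite $2$-group $P$ with $w(P)\ne\{1\}$. Take $P$ of least order, put $N=|P|$, and let $\zeta\in P$ be a central involution. Since $w$ vanishes on $P/\langle\zeta\rangle$, we have $\zeta\in w(P)$. On $2k$ copies of its regular permutation representation, $P$ acts by even permutations and $\zeta$ acts as a product of $kN$ disjoint transpositions. Therefore every such product $\sigma\in\AAA_n$ lies in $w(\AAA_n)$, and one of its lifts $\tilde\sigma$ lies in $w(\tilde\AAA_n)$.

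Now $\tilde\AAA_n$ has index $2$ in Schur's double cover $\tilde\SSS_n$, in which lifts of disjoint transpositions anticommute: their commutator is the central involution $-1$ \cite{Sch}. Let $\tau$ lift one of the transpositions in $\sigma$. If $k\ge 1$, then $\tau\tilde\sigma\tau^{-1}=(-1)^{kN-1}\tilde\sigma=-\tilde\sigma$. As $w(\tilde\AAA_n)$ is invariant under automorphisms, it contains $-\tilde\sigma$ too.
\end{proof}

The next lemma adds a divisibility condition to the familiar factorization of an even permutation into at most three even involutions, for which see \cite[\S2]{Ma}.

\begin{lem}\label{factor}
If $n\ge8N$, then every $g\in\AAA_n$ is a product $xyz$ of $N$-divisible permutations with $z\ne1$.
\end{lem}

\begin{proof}
1) We first find an even $N$-divisible $x$ such that $h=xg$ has at least $2N$ fixed points. If $g$ already has that many, take $x=1$. Otherwise $g$ moves more than $6N$ points. We can then choose $2N$ disjoint pairs $\{a,g(a)\}$ with $g(a)\ne a$ one after another, as each pair excludes only $g^{-1}(a)$, $a$ and $g(a)$ from later choices of $a$. Let $x$ be the product of the corresponding transpositions. Then $xg$ fixes each chosen $a$.

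\smallskip
2) Identify a cycle of $h$ of length $L$ with the map $i\mapsto i+1$ on $\Z/L\Z$. It equals both $\sigma_1\sigma_0$ and $\sigma_2\sigma_1$, where $\sigma_k(i)=k-i$. For odd $L$, each $\sigma_k$ has $(L-1)/2$ transpositions. For even $L$, $\sigma_1$ has $L/2$ of them, while $\sigma_0$ and $\sigma_2$ have one fewer. Since $h$ is even, it has an even number of cycles of even length, and we use each factorization on half of these.

This gives $h=y_0z_0$, where $y_0$ and $z_0$ are products of the same number $k$ of disjoint transpositions and fix every fixed point of $h$. Choose $1\le k'\le N$ with $N\mid k+k'$, and let $u$ be a product of $k'$ disjoint transpositions of fixed points of $h$. Then $g=x\cdot y_0u\cdot uz_0$ has the required form.
\end{proof}

\begin{proof}[Proof of Theorem \ref{alt}]
Let $N$ be the largest of the three powers of $2$ which Lemma \ref{values} attaches to $w_1,w_2,w_3$, and let $n\ge8N$. Given $\tilde g\in\tilde\AAA_n$, factor its image in $\AAA_n$ as $xyz$ by Lemma \ref{factor}. By Lemma \ref{values}, and since $1$ is a value of every word, $x$ and $y$ have lifts $\tilde x\in w_1(\tilde\AAA_n)$ and $\tilde y\in w_2(\tilde\AAA_n)$. Then $(\tilde x\tilde y)^{-1}\tilde g$ is a lift of $z\ne1$, so it lies in $w_3(\tilde\AAA_n)$.
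\end{proof}

\end{document}
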